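\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\numberwithin{remark}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{\bf A short convergence proof for autocovariance-based learning of
high-dimensional functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse regression on many noisy, serially dependent curves can be carried out by
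autocovariance-based dimension reduction followed by block regularized minimum
distance (RMD) estimation. We give a short, self-contained proof of the
convergence theory that Chang, Chen, Qiao and Yao developed for this method.
Their general error bound for the block RMD estimator is obtained in full, under
fewer assumptions, by maximizing a convex function over a polytope. Their
deviation bounds follow from Minkowski's inequality and Bernstein's inequality
for independent summands, without spectral stability measures or a
Hanson--Wright inequality. Their theorem on scalar-on-function regression is
false as printed, because of a misplaced normalization, and we give a
counterexample. We prove the claimed rate, slightly improved, after either of two
corrections: one keeps their estimator, and the other keeps their identification
condition. The same argument covers function-on-function regression and vector
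functional autoregression.
\end{abstract}

\noindent{\it Key words:} Block sparsity; Dantzig selector; Functional linear
process; Instrumental variables; Measurement error; Sparse singular values.

\medskip
\noindent{\it JEL code}: C13, C32, C55

\section{Introduction}

A functional time series is a sequence of random curves indexed by time. The
classical theory treats one curve, or a few, at each time point; see, e.g.,
\cite{bosq} and \cite{bathia}. For data such as the intraday return curves of a
panel of stocks, the number $p$ of curves can exceed the sample size $n$.
Non-asymptotic results for this regime were obtained by \cite{guo} and
\cite{fang} for Gaussian and sub-Gaussian linear processes, and by \cite{li} for
nonlinear processes.

We work in the setting of \cite{ccqy}, hereafter CCQY, whose statements we quote
by their numbers in the arXiv text. The data are centred, weakly stationary
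curves in $L_2(\mathcal U)$,
\begin{equation}\label{model}
W_{tj}=X_{tj}+e_{tj},\qquad t\in[n],\ j\in[p],
\end{equation}
where the vector $(e_{tj})_{j\in[p]}$ is white noise, uncorrelated at all lags
with the signal $X$. At nonzero lags, $W$ and $X$ have the same autocovariances.
CCQY use this fact in a three-step procedure. They project each curve on $d$
estimated basis functions, estimate block sparse coefficients by block RMD with
lagged scores as instruments, and map the coefficients back to functions.

Their theory has two principal statements. Their Theorem~3 bounds the error of a
general block RMD estimator. Their Theorem~4, which they introduce as the main
theorem, gives the rate for scalar-on-function linear regression (SFLR). Their
Theorems~5 and~6 are its analogues for function-on-function linear regression
(FFLR) and vector functional autoregression (VFAR). The proof in CCQY is the only
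one we know. It imports concentration inequalities from \cite{guo} and
\cite{fang}, which rest on spectral stability measures and an
infinite-dimensional Hanson--Wright inequality. It expands the estimated score
covariances entry by entry, separately for three kinds of response. It then
bounds a sensitivity coefficient in the sense of \cite{gautier} through a chain
of lemmas. These adapt Theorem~1 of \cite{bhn}, which cuts the error vector into
successive shells as in \cite{candes}.

This paper makes three contributions.
\begin{enumerate}
\item We prove CCQY's Theorem~3 at full strength from one short lemma. There are
no shells, and the population moment equations and their bias terms play no part.
The lemma uses an idea of \cite{cai}, who wrote a vector with small entries as an
average of sparse vectors in order to study restricted isometries; see also
\cite{chenli} for block sparsity.

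\item We pass from the model assumptions to the final rates by a direct route.
Expanding in the innovations, as is customary for scalar linear processes (see,
e.g., \citealp{mendes}), reduces concentration to the independent case and gives
CCQY's Theorems~1 and~2. The observation that the estimated bases are isometries
then replaces all the entrywise expansions. The only outside results used are
Bernstein's inequality in Hilbert space and Weyl's eigenvalue inequality.

\item We show that CCQY's Theorem~4 is false as printed, so we cannot and do not
prove it verbatim. Its identification condition rescales the columns of the
moment matrix, while its objective function is not rescaled. We prove the stated
rate, with the stochastic term smaller by a factor of at least $d^{1/2}$, after
either moving the rescaling to the rows or including it in the objective.
\end{enumerate}

Section~\ref{sec.dr} treats dimension reduction and Section~\ref{sec.rmd} the
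block RMD estimator. Section~\ref{sec.app} gives the rates for the three models
and the counterexample. The Appendix contains the proofs.

{\bf Notation}. Let $[p]=\{1,\dots,p\}$, and let $f\otimes g$ be the operator
$x\mapsto\langle g,x\rangle f$. The operator, Hilbert--Schmidt and Frobenius
norms are $\|\cdot\|_{\op}$, $\|\cdot\|_{\cS}$ and $\|\cdot\|_{\F}$. For an array
divided into blocks, $\|\cdot\|_1$ is the sum and $\|\cdot\|_{\max}$ the maximum
of the Frobenius norms of the blocks. A subscript that is a set selects blocks.
The model may depend on $n$, as do $p\ge2$, $d$ and the sparsity $s\ge1$. The
constants in $\lesssim$ and $O(1)$ do not depend on $n$ or on any running index.
We put
\[
\rho_n=(n^{-1}\log p)^{1/2},\qquad \zeta_n=d^{\alpha+3/2}\rho_n,
\]
with $\alpha$ as in Condition~\ref{c.gap} below.

\section{Autocovariance-based dimension reduction}\label{sec.dr}

\subsection{Methodology}

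Fix a number of lags $L$. Define
\[
\Sigma_{h,jk}=\E(W_{t-h,j}\otimes W_{tk}),\qquad
\wh\Sigma_{h,jk}=\frac1{n-h}\sum_{t=h+1}^nW_{t-h,j}\otimes W_{tk}.
\]
Following \cite{bathia}, let $K_j=\sum_{h=1}^L\Sigma_{h,jj}\Sigma_{h,jj}^*$, and
let $(\lambda_{jl},\psi_{jl})_{l\ge1}$ be its eigenpairs in decreasing order of
the eigenvalues. Let $\Psi_j:\R^d\to L_2(\mathcal U)$ be the isometry with
columns $\psi_{j1},\dots,\psi_{jd}$, and let
$\Lambda_j={\rm diag}(\lambda_{j1},\dots,\lambda_{jd})$. Hats denote the same
objects built from $\wh\Sigma_{h,jj}$. We choose signs so that
$\langle\wh\psi_{jl},\psi_{jl}\rangle\ge0$; the final estimators do not depend on
this choice. The autocovariances of the scores at lag $h\ge1$ and their estimates
are
\[
\sigma^{(h)}_{jkll'}=\langle\psi_{jl},\Sigma_{h,jk}\psi_{kl'}\rangle,\qquad
\wh\sigma^{(h)}_{jkll'}=\langle\wh\psi_{jl},\wh\Sigma_{h,jk}\wh\psi_{kl'}\rangle.
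\]
When there is a scalar or functional response, we treat it as an extra coordinate
$W_{t0}=Y_t$.

\subsection{Rates in elementwise $\ell_\infty$-norm}

The next two conditions are implied by CCQY's Conditions~2 and~3(i).

\begin{condition}\label{c.lin}
Each coordinate has the form
$W_{tj}=\sum_{l\ge0}\sum_aB_{l,ja}\xi_{t-l,a}$, where $a$ runs over a countable
set and $\sum_{l,a}\|B_{l,ja}\|_{\op}=O(1)$. The innovations $\xi_{ta}$ are
centred elements of a separable Hilbert space, independent over $(t,a)$, with
covariance operators $V_a$ of trace $O(1)$. For some constant $c$ and all $x$,
$\E\exp\langle x,\xi_{ta}\rangle\le\exp(c^2\langle x,V_ax\rangle/2)$.
\end{condition}

\begin{condition}\label{c.gap}
For some $c_0>0$ and $\alpha>1$, and all $j\in[p]$ and $l\ge1$,
$\lambda_{jl}-\lambda_{j,l+1}\ge c_0l^{-\alpha-1}$.
\end{condition}

Summing the gaps shows that $\lambda_{jd}\gtrsim d^{-\alpha}$.

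\begin{theorem}\label{t.conc}
Let Condition~\ref{c.lin} hold, fix $A>0$ and an integer $\bar L\ge L$, and
suppose that $n\ge2\bar L$ and $n\gtrsim\log p$. There is an event $\cE$ of
probability at least $1-p^{-A}$ on which
\[
\max_{j,k}\max_{0\le h\le\bar L}\|\wh\Sigma_{h,jk}-\Sigma_{h,jk}\|_{\cS}
\lesssim\rho_n .
\]
The event can be chosen to cover any fixed number of versions of
$\wh\Sigma_{h,jk}$, each averaging over at least $n/2$ consecutive time points.
Moreover, $\|\Sigma_{h,jk}\|_{\cS}=O(1)$.
\end{theorem}

\begin{theorem}\label{t.eig}
Assume also Condition~\ref{c.gap}. On $\cE$, for all $j,k\in[p]$,
$h\in[\bar L]$ and $l,l'\ge1$,
\begin{gather}
|\wh\lambda_{jl}-\lambda_{jl}|+l^{-\alpha-1}\|\wh\psi_{jl}-\psi_{jl}\|
\lesssim\rho_n,\qquad
|\wh\sigma^{(h)}_{jkll'}-\sigma^{(h)}_{jkll'}|
\lesssim(l\vee l')^{\alpha+1}\rho_n,\label{e.eig}\\
\|\wh\Psi_j-\Psi_j\|_{\cS}
+\|\wh\Psi_j^*\wh\Sigma_{h,jk}\wh\Psi_k-\Psi_j^*\Sigma_{h,jk}\Psi_k\|_{\F}
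\lesssim\zeta_n.\label{e.block}
\end{gather}
\end{theorem}

\begin{remark}\label{r.stab}
(i) CCQY's Theorems~1 and~2 are the bounds \eqref{e.eig} with an extra factor,
the stability measure $\cM_1^W$. This is a supremum of ratios of $2\pi$ times a
spectral density to the corresponding variance. A spectral density integrates to
the variance, so $\cM_1^W\ge1$, and both theorems follow. The same applies to the
larger factor $\cM_{W,Y}$ in their regression results.

(ii) We understand CCQY's assumption that $Y_t$ is a sub-Gaussian linear process
jointly with $W_t$, that is, as Condition~\ref{c.lin} for $j=0,\dots,p$. Some
joint assumption is needed for their bounds on cross-covariances as well as for
ours. For instance, let $X$ and $e$ be independent Gaussian linear processes, and
let the regression error be $\pm\langle e_{t-1,1},f\rangle$, with one independent
random sign for all $t$. Then $W$ and $Y$ are separately Gaussian linear
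processes, but their sample cross-covariance has a random limit.
\end{remark}

\section{Block RMD estimation framework}\label{sec.rmd}

\subsection{A general estimation procedure}

Let $\theta_0$ consist of $p$ blocks in $\R^{d\times\tilde d}$ and vanish outside
a set $S$ of at most $s$ blocks. The data provide an affine map
$\wh g(\theta)=\wh g(0)-\wh G\theta$, where $\wh G$ has $q\times p$ blocks of
size $d\times d$ and estimates a matrix $G$. (The sign given to $G$ is
immaterial.) The block RMD estimator, CCQY's extension of the estimator of
\cite{rgmm}, is any
\begin{equation}\label{e.rmd}
\wh\theta\in\arg\min\{\|\theta\|_1:\ \|\wh g(\theta)\|_{\max}\le\gamma_n\}.
\end{equation}

\subsection{Theoretical properties}

For a block matrix $T$, let $T_{J,M}$ be the submatrix with block rows $J$ and
block columns $M$. As in \cite{bhn}, set
\[
\sigma_{\min}(m,T)=\min_{|M|\le m}\max_{|J|\le m}\min_{\|x\|=1}\|T_{J,M}x\|,
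\qquad
\sigma_{\max}(m,T)=\max_{|M|\le m}\max_{|J|\le m}\|T_{J,M}\|_{\op},
\]
where $J$ and $M$ are nonempty. Fix a constant $c_1>0$.

\begin{definition}\label{d.reg}
For $\mu>0$, the matrix $T$ is {\it $(s,\mu)$-regular} if
$\sigma_{\max}(m,T)\ge c_1$ and $\sigma_{\min}(m,T)\ge\mu\,\sigma_{\max}(m,T)$
for $m=\lfloor16s/\mu^2\rfloor$.
\end{definition}

CCQY's Condition~5 says exactly that $G$ is $(s,\mu)$-regular.

\begin{theorem}\label{t.rmd}
Suppose that $\|\theta_0\|_1\le K$, and that $QG$ is $(s,\mu)$-regular for some
block diagonal matrix $Q$. Whenever $\|\wh G-G\|_{\max}\le\epsilon_{n1}$ and
$\|\wh g(\theta_0)\|_{\max}\le\gamma_n$, we have
\[
\|\wh\theta-\theta_0\|_1\le
128\,c_1^{-1}s\mu^{-2}\|Q\|_{\op}\,(\gamma_n+K\epsilon_{n1}).
\]
\end{theorem}

\begin{remark}
Under CCQY's Condition~4, the two events in Theorem~\ref{t.rmd} fail with
probabilities at most $\delta_{n1}$ and $\delta_{n2}$. Take $Q=I$ and, as they
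do, $\gamma_n\lesssim(K+1)\epsilon_{n1}+\epsilon_2$. Then, with probability at
least $1-\delta_{n1}-\delta_{n2}$,
\[
\|\wh\theta-\theta_0\|_1\lesssim s\mu^{-2}\{(K+1)\epsilon_{n1}+\epsilon_2\}.
\]
This is their Theorem~3. Their assumptions on the error of $\wh g(0)$ and on the
size $\epsilon_2$ of the bias are not needed.
\end{remark}

\section{Applications}\label{sec.app}

Throughout this section, the assumptions of Theorems~\ref{t.conc}
and~\ref{t.eig} are in force and include the response. The regression errors
$\varepsilon_t$ are centred and uncorrelated with the past of $W$, so that the
instruments are valid.

\subsection{High-dimensional SFLR}

Consider $Y_t=\sum_{j=1}^p\langle X_{tj},\beta_{0j}\rangle+\varepsilon_t$, where
$\beta_{0j}=0$ outside a set $S$ of size $s$. Index the instruments by
$i=(h,k)\in[L]\times[p]$, and write $\Gamma_{ij}=\Sigma_{h,kj}$ and
$C_i=\E(W_{t-h,k}Y_t)$, with sample versions $\wh\Gamma_{ij}$ and $\wh C_i$.
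Since $h\ge1$, the noise in \eqref{model} drops out and
\begin{equation}\label{e.mom}
C_i=\sum_{j\in S}\Gamma_{ij}\beta_{0j}.
\end{equation}
In this notation CCQY's moment matrix and moment functions are
\begin{equation}\label{e.g}
G_{ij}=\Psi_k^*\Gamma_{ij}\Psi_j,\qquad
\wh g_i(b)=\wh\Psi_k^*\Big(\wh C_i-\sum_{j=1}^p\wh\Gamma_{ij}\wh\Psi_jb_j\Big),
\quad b_j\in\R^d.
\end{equation}
Their estimator is $\wh\beta_j=\wh\Psi_j\wh b_j$, where $\wh b$ solves
\eqref{e.rmd}. We also consider the weighted estimator
$\wh\beta^{\rm w}_j=\wh\Psi_j\wh b^{\rm w}_j$, where $\wh b^{\rm w}$ minimizes
$\sum_j\|\wh\Lambda_j^{1/2}b_j\|$ under the same constraint.

\begin{condition}\label{c.smooth}
For $j\in S$, $\beta_{0j}=\sum_{l\ge1}a_{jl}\psi_{jl}$, where
$|a_{jl}|\lesssim l^{-\tau}$ and $\tau>\alpha+1/2$.
\end{condition}

This is CCQY's Condition~6(i). Their Condition~6(ii) is the $(s,\mu)$-regularity
of the matrix $\wt G$ with blocks
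$\wt G_{ij}=\Lambda_k^{-1/2}G_{ij}\Lambda_j^{-1/2}$.

\begin{theorem}\label{t.sflr}
Let Conditions~\ref{c.lin}--\ref{c.smooth} hold, and let
$\gamma_n\ge C_0s(\zeta_n+d^{1/2-\tau})$ for a sufficiently large constant $C_0$.
The following hold on $\cE$.

{\rm(a)} If $QG$ is $(s,\mu)$-regular for a block diagonal $Q$ with
$\|Q\|_{\op}\lesssim d^\alpha$, then
\begin{equation}\label{e.rate}
\sum_{j=1}^p\|\wh\beta_j-\beta_{0j}\|\lesssim s\mu^{-2}d^\alpha\gamma_n.
\end{equation}

{\rm(b)} If $\wt G$ is $(s,\mu)$-regular and $s\mu^{-2}d^\alpha\zeta_n$ is below
a sufficiently small constant, then \eqref{e.rate} holds for $\wh\beta^{\rm w}$.
\end{theorem}

\begin{remark}
(i) The smallest admissible $\gamma_n$ gives the rate
$\mu^{-2}s^2(d^{2\alpha+3/2}\rho_n+d^{\alpha-\tau+1/2})$. CCQY take
$\gamma_n\asymp s(d^{\alpha+2}\cM_{W,Y}\rho_n+d^{1/2-\tau})$, with the large
constant that their proof also requires. This choice is admissible, and it turns
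\eqref{e.rate} into their rate
\begin{equation}\label{e.claim}
\mu^{-2}s^2\big(d^{2\alpha+2}\cM_{W,Y}\rho_n+d^{\alpha-\tau+1/2}\big).
\end{equation}

(ii) Part (a) covers the matrix with blocks $\Lambda_k^{-1}G_{ij}$, which is
$\wt G$ with both factors placed on the left. It also covers the blocks
$\Lambda_k^{-1/2}G_{ij}$. These form the identity matrix when $L=1$, the
components are uncorrelated and each $\Sigma_{1,jj}$ is self-adjoint and
nonnegative.

(iii) The size restriction in (b) excludes only cases in which \eqref{e.claim} is
uninformative. If it fails, \eqref{e.claim} is at least of order $s$, a bound
that the estimator zero already achieves.
\end{remark}

CCQY's Theorem~4 asserts the rate \eqref{e.claim} for the unweighted estimator
when $\wt G$ is regular. This combination is not valid.

\begin{proposition}\label{p.counter}
There is a sequence of Gaussian SFLR models, with $p=n$, $d=\lceil\log n\rceil$,
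$L=s=1$, $\alpha=8$, $\tau=9$, $\mu=1/2$ and $G$ invertible, that satisfies all
the hypotheses of CCQY's Theorem~4 with constants independent of $n$. For these
models \eqref{e.claim} tends to zero, but for every
$\gamma_n\gtrsim d^{\alpha+2}\rho_n$,
\[
\mathbb P\Big(\sum_{j=1}^p\|\wh\beta_j-\beta_{0j}\|>1/2\Big)\to1 .
\]
\end{proposition}

The faulty step is in the proof of CCQY's Proposition~1, on which their
Theorems~4--6 rely. It bounds $\|D_xGD_y\delta\|_{\max}$ by a multiple of
$\|G\delta\|_{\max}$ for diagonal matrices $D_x$ and $D_y$. However, $G$ can
annihilate $\delta$ without annihilating $D_y\delta$.

\subsection{High-dimensional FFLR and VFAR}

In FFLR, $Y_t=\sum_j\beta_{0j}^*X_{tj}+\varepsilon_t$ is a curve, and
$\beta_{0j}$ is the operator with kernel $\beta_{0j}(u,v)$. Let $\phi_l$ be the
eigenfunctions of the covariance operator of $Y_t$, whose eigengaps are assumed
to be $\gtrsim l^{-\tilde\alpha-1}$. Let $\Phi$ and $\wh\Phi$ be the isometries
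formed by the first $\tilde d\asymp d$ population and sample eigenfunctions. With
$C_i=\E(W_{t-h,k}\otimes Y_t)$, identity \eqref{e.mom} still holds. In
\eqref{e.g} one replaces $\wh C_i$ by $\wh C_i\wh\Phi$ and takes
$b_j\in\R^{d\times\tilde d}$. The estimator is
$\wh\beta_j=\wh\Psi_j\wh b_j\wh\Phi^*$, and likewise for the weighted version.

Row $j_0$ of a VFAR of fixed order $H$ is a regression of this form. Its response
is $X_{tj_0}$, its $pH$ regressors are the $X_{t-h',j}$ with $h'\in[H]$, and its
instruments are the $W_{t-H-h,k}$. Here $\Phi=\Psi_{j_0}$,
$\wh\Phi=\wh\Psi_{j_0}$ and $\tilde\alpha=\alpha$. All the lags in $\Gamma_{ij}$
and $C_i$ lie between $1$ and $\bar L=L+H$, so their sample versions use $W$ in
place of $X$. For both models, CCQY's smoothness condition is the following.

\begin{condition}\label{c.smooth2}
Each nonzero coefficient satisfies
$\beta_{0j}=\sum_{l,l'}a_{jll'}\psi_{jl}\otimes\phi_{l'}$, where
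$|a_{jll'}|\lesssim(l+l')^{-\tau-1/2}$ and $\tau>\alpha\vee\tilde\alpha+1/2$.
\end{condition}

\begin{theorem}\label{t.fflr}
With Condition~\ref{c.smooth2} in place of Condition~\ref{c.smooth},
Theorem~\ref{t.sflr} holds for FFLR, and simultaneously for all rows of a VFAR,
with errors measured in $\|\cdot\|_{\cS}$ and with
$\zeta_n=d^{\alpha\vee\tilde\alpha+3/2}\rho_n$.
\end{theorem}

Thus the rates in CCQY's Theorems~5 and~6 hold after either correction.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section{Technical proofs}

\subsection{Auxiliary lemma}

\begin{lemma}\label{l.key}
Let $T$ be $(s,\mu)$-regular. If $|S|\le s$ and $\|x\|_1\le3\|x_S\|_1$, then
$\|x\|_1\le64\,c_1^{-1}s\mu^{-2}\|Tx\|_{\max}$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{\max}(m,T)$. Since $\mu\le1$, we have
$15s/\mu^2\le m\le16s/\mu^2$. We may assume that $\|x\|_1=m$. Let $M$ index the
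$m$ largest blocks of $x$ (all of them if there are fewer), and choose $|J|\le m$
with $\|T_{J,M}x_M\|_{\F}\ge\mu\sigma\|x_M\|_{\F}$. Because
$\|x_M\|_{\F}\ge\|x_S\|_{\F}\ge m/(3\sqrt s)$,
\[
\|T_{J,M}x_M\|_{\F}\ge\frac{\mu\sigma m}{3\sqrt s}
\ge\frac{\sqrt{15}}3\,\sigma\sqrt m\ge\frac54\,\sigma\sqrt m.
\]
For $j\notin M$, write $x_j=w_ju_j$ with $w_j\ge0$ and $\|u_j\|_{\F}=1$. Then $w$
lies in the polytope $\{0\le w_j\le1,\ \sum_jw_j\le m\}$, whose vertices are
$0$--$1$ vectors with at most $m$ ones. (Two fractional coordinates can be
perturbed against each other, and a single one leaves the sum constraint slack.)
The convex function $w\mapsto\|\sum_{j\notin M}w_jT_{J,j}u_j\|_{\F}$ is at most
$\sigma\sqrt m$ at each vertex, and hence on the whole polytope. Therefore
\[
\sqrt m\,\|Tx\|_{\max}\ge\|(Tx)_J\|_{\F}
\ge\tfrac54\sigma\sqrt m-\sigma\sqrt m,
\]
so $\|Tx\|_{\max}\ge c_1/4=c_1\|x\|_1/(4m)$.
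\end{proof}

\subsection{Proof of Theorem~\ref{t.conc}}

We use Bernstein's inequality in the following form
\citep[Corollary~1]{pinelis}. Let $Z_t$ be independent centred elements of a
separable Hilbert space, with $\sum_t\E\|Z_t\|^r\le r!\,v\kappa^{r-2}/2$ for all
integers $r\ge2$. Then
$\mathbb P(\|\sum_tZ_t\|>x)\le2\exp[-x^2/\{2(v+\kappa x)\}]$ for $x>0$.

For $r\ge2$ write $\|Z\|_{(r)}=(\E\|Z\|^r)^{1/r}$, using the Hilbert--Schmidt
norm for operators. If $(\omega_l,\nu_l)$ are the eigenpairs of $V_a$, the
sub-Gaussian bound gives
$\|\langle\xi_{ta},\nu_l\rangle\|_{(r)}^2\lesssim r\omega_l$. Minkowski's
inequality in $L^{r/2}$ then gives $\|\xi_{ta}\|_{(r)}^2\lesssim r$. In
particular $\|W_{tj}\|_{(2)}=O(1)$, and so $\|\Sigma_{h,jk}\|_{\cS}=O(1)$.

Fix $a$, $a'$ and an integer $u$, and put
$Z_t=\xi_{ta}\otimes\xi_{t+u,a'}-\E(\xi_{ta}\otimes\xi_{t+u,a'})$. By the
Cauchy--Schwarz inequality, $\|Z_t\|_{(r)}\lesssim r$. If $u=0$, the $Z_t$ are
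independent. Otherwise they form two families of independent terms, according to
the parity of $\lfloor t/|u|\rfloor$. Since $r^r\le e^rr!$, Bernstein's
inequality applies to at most $n$ terms of a family with $v\asymp n$ and
$\kappa\asymp1$. Integrating the tail bound, we find that every average $\bar Z$
of between $n/2$ and $n$ consecutive $Z_t$ satisfies
\[
\|\bar Z\|_{(r)}\lesssim\sqrt{r/n}+r/n,
\]
uniformly in $a$, $a'$ and $u$. By Condition~\ref{c.lin},
\[
\wh\Sigma_{h,jk}-\Sigma_{h,jk}
=\sum_{l,a,l',a'}B_{l,ja}\,\bar Z_{l,a,l',a'}\,B_{l',ka'}^*,
\]
where each $\bar Z_{l,a,l',a'}$ is such an average, with $u=h+l-l'$. The
coefficient norms are summable, so the series converges in $\|\cdot\|_{(r)}$ and
Minkowski's inequality yields
$\|\wh\Sigma_{h,jk}-\Sigma_{h,jk}\|_{(r)}\lesssim\sqrt{r/n}+r/n$. A nonnegative
variable exceeds $e$ times its $L^r$ norm with probability at most $e^{-r}$. Take
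$r$ to be a large constant multiple of $\log p$, and apply the union bound to the
$O(p^2)$ operators. \hfill$\Box$

\subsection{Proof of Theorem~\ref{t.eig}}

The first part is the classical perturbation argument; cf.\
\citet[Lemma~4.3]{bosq}. On $\cE$ we have $\|\wh K_j-K_j\|_{\op}\lesssim\rho_n$,
because $\rho_n=O(1)$. Weyl's inequality gives
$|\wh\lambda_{jl}-\lambda_{jl}|\le\|\wh K_j-K_j\|_{\op}$. Let
$\vartheta\in[0,\pi/2]$ be the angle between $\wh\psi_{jl}$ and $\psi_{jl}$. The
rest of the spectrum of $K_j$ is at distance at least $c_0l^{-\alpha-1}$ from
$\lambda_{jl}$, so
\[
c_0l^{-\alpha-1}\sin\vartheta\le\|(K_j-\lambda_{jl})\wh\psi_{jl}\|
\le2\|\wh K_j-K_j\|_{\op}.
\]
As $\|\wh\psi_{jl}-\psi_{jl}\|\le\sqrt2\sin\vartheta$, the first bound in
\eqref{e.eig} follows. Summing squares over $l\le d$ gives
$\|\wh\Psi_j-\Psi_j\|_{\cS}\lesssim\zeta_n$. Finally, for any isometries
$U,\wh U,V,\wh V$, changing one factor at a time gives
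\[
\|\wh U^*\wh\Sigma\wh V-U^*\Sigma V\|_{\F}\le\|\wh\Sigma-\Sigma\|_{\cS}
+\|\Sigma\|_{\cS}\big(\|\wh U-U\|_{\cS}+\|\wh V-V\|_{\cS}\big).
\]
Apply this to single eigenfunctions to complete \eqref{e.eig}, and to
$\Psi_j,\Psi_k$ to complete \eqref{e.block}. \hfill$\Box$

\subsection{Proof of Theorem~\ref{t.rmd}}

Let $\delta=\wh\theta-\theta_0$. Since $\theta_0$ is feasible,
$\|\wh\theta\|_1\le\|\theta_0\|_1$. Hence $\|\delta\|_1\le2K$ and, as in
\cite{candes},
\begin{equation}\label{e.cone}
\|\delta_{S^{\rm c}}\|_1=\|\wh\theta\|_1-\|\wh\theta_S\|_1
\le\|\theta_0\|_1-\|\wh\theta_S\|_1\le\|\delta_S\|_1.
\end{equation}
Both points are feasible and $\wh G\delta=\wh g(\theta_0)-\wh g(\wh\theta)$, so
\begin{equation}\label{e.tube}
\|G\delta\|_{\max}\le\|\wh G\delta\|_{\max}+\|\wh G-G\|_{\max}\|\delta\|_1
\le2\gamma_n+\epsilon_{n1}\|\delta\|_1.
\end{equation}
Now apply Lemma~\ref{l.key} with $T=QG$ and $x=\delta$, and use
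$\|QG\delta\|_{\max}\le\|Q\|_{\op}\|G\delta\|_{\max}$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{t.sflr}}

Put $b_{0j}=\Psi_j^*\beta_{0j}$ and $\bar\beta_j=\wh\Psi_jb_{0j}$. By
Condition~\ref{c.smooth}, $\|b_{0j}\|=O(1)$ and
$\|\Psi_jb_{0j}-\beta_{0j}\|\lesssim d^{1/2-\tau}$. So \eqref{e.block} gives
$\|\wh G-G\|_{\max}\lesssim\zeta_n$ and
\begin{equation}\label{e.Delta}
\Delta:=\sum_{j\in S}\|\bar\beta_j-\beta_{0j}\|\lesssim s(\zeta_n+d^{1/2-\tau}).
\end{equation}
This one quantity controls both feasibility and reconstruction. First, by
\eqref{e.mom} and \eqref{e.g},
\begin{equation}\label{e.feas}
\|\wh g_i(b_0)\|\le\|\wh C_i-C_i\|
+\sum_{j\in S}\|\wh\Gamma_{ij}\bar\beta_j-\Gamma_{ij}\beta_{0j}\|
\lesssim s\rho_n+\Delta,
\end{equation}
so $b_0$ is feasible when $C_0$ is large. Second, since $\wh\Psi_j$ is an
isometry, every $b$ satisfies
\begin{equation}\label{e.recon}
\sum_{j=1}^p\|\wh\Psi_jb_j-\beta_{0j}\|\le\|b-b_0\|_1+\Delta,
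\end{equation}
and $\Delta\lesssim\gamma_n$. It remains to bound the first term.

(a) Apply Theorem~\ref{t.rmd} with $K\asymp s$ and $\epsilon_{n1}\asymp\zeta_n$,
noting that $s\zeta_n\lesssim\gamma_n$.

(b) Let $\delta=\wh b^{\rm w}-b_0$ and $x_j=\Lambda_j^{1/2}\delta_j$. The size
restriction makes $d^\alpha\rho_n$ small, so by \eqref{e.eig},
$2/3\le\wh\lambda_{jl}/\lambda_{jl}\le4/3$ for $l\le d$. Inequality
\eqref{e.cone} now holds in the weighted norm, which gives
$\|x\|_1\le2\sqrt2\,\|x_S\|_1$. Also $(\wt Gx)_i=\Lambda_k^{-1/2}(G\delta)_i$ and
$\|\Lambda_j^{-1/2}\|_{\op}\lesssim d^{\alpha/2}$. Lemma~\ref{l.key} with
$T=\wt G$, followed by \eqref{e.tube}, gives
\[
\|\delta\|_1\lesssim d^{\alpha/2}\|x\|_1
\lesssim s\mu^{-2}d^\alpha\|G\delta\|_{\max}
\lesssim s\mu^{-2}d^\alpha(\gamma_n+\zeta_n\|\delta\|_1).
\]
By the size restriction, the last term can be absorbed into the left side.
\hfill$\Box$

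\subsection{Proof of Theorem~\ref{t.fflr}}

The proof of Theorem~\ref{t.eig} gives
$\|\wh\Phi-\Phi\|_{\cS}\lesssim\zeta_n$; for FFLR it is applied to the covariance
operator of $Y_t$ in place of $K_j$. Put $b_{0j}=\Psi_j^*\beta_{0j}\Phi$ and
$\bar\beta_j=\wh\Psi_jb_{0j}\wh\Phi^*$. By Condition~\ref{c.smooth2},
$\|b_{0j}\|_{\F}=O(1)$ and
\[
\|\Psi_jb_{0j}\Phi^*-\beta_{0j}\|_{\cS}^2
\lesssim\sum_{l+l'>d\wedge\tilde d}(l+l')^{-2\tau-1}\lesssim d^{1-2\tau},
\]
so \eqref{e.Delta} holds. Since $\wh\Phi^*\wh\Phi=I$, we have
$\wh g_i(b_0)=\wh\Psi_k^*(\wh C_i-\sum_j\wh\Gamma_{ij}\bar\beta_j)\wh\Phi$, so
\eqref{e.feas} holds. So does \eqref{e.recon}, with $\wh\Psi_jb_j\wh\Phi^*$ in
place of $\wh\Psi_jb_j$. The rest of the preceding proof is unchanged. For VFAR,
the sample moments use a fixed number of time windows, and the same event $\cE$
serves for all rows. \hfill$\Box$

\subsection{Proof of Proposition~\ref{p.counter}}

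{\it The matrix.} Let $n\ge128$. Put $\lambda_{1l}=256^{-2}l^{-8}$, and
$\lambda_{jl}=l^{-8}$ for $j\ge2$. These satisfy Condition~\ref{c.gap} with
$\alpha=8$. Let $\Lambda={\rm diag}(\Lambda_1,\dots,\Lambda_p)$, and let
$w\in\R^{pd}$ be the indicator of the coordinates $(j,1)$ with $j\le128$. Define
\[
\wt G=I-(1-n^{-1})ww^\top/128,\qquad G=\Lambda^{1/2}\wt G\Lambda^{1/2}.
\]
Both matrices are invertible, and $\sigma_{\max}(64,\wt G)=1$. For $|M|\le64$,
the smallest eigenvalue of $\wt G_{M,M}$ is at least $1-64/128$. Hence $\wt G$ is
$(1,1/2)$-regular with $c_1=1$.

{\it The process.} Extend $G$ to an array $(\sigma_{uv})$ indexed by
$u,v\in[p]\times\mathbb N$, by setting
\[
\sigma_{(j,l),(j,l+d)}=
\begin{cases}
(\lambda_{jl}-G_{(j,l),(j,l)}^2)^{1/2},&l\le d,\\
\lambda_{jl}^{1/2},&l>d,
\end{cases}
\]
and all other new entries to zero. Let $(f_l)$ be an orthonormal basis of
$L_2(\mathcal U)$, and let $f_{(j,l)}$ be $f_l$ placed in component $j$. With
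independent standard normal variables $z_t^{uv}$ and $\varepsilon_t$, define
\[
W_t=X_t=\sum_{u,v}|\sigma_{uv}|^{1/2}
\big\{z_t^{uv}f_u+{\rm sgn}(\sigma_{uv})z_{t-1}^{uv}f_v\big\},\qquad
Y_t=\langle X_{t1},f_1\rangle+\varepsilon_t .
\]
The lag-one autocovariance of $X_t$ has matrix $(\sigma_{uv})$. Within the
diagonal block $j$, the rows have disjoint supports and squared norms
$\lambda_{jl}$. Thus $K_j=\sum_l\lambda_{jl}f_l\otimes f_l$, so
$\psi_{jl}=f_l$ and the moment matrix is $G$. The only nonzero coefficient is
$\beta_{01}=\psi_{11}$, which satisfies Condition~\ref{c.smooth} with $\tau=9$.

{\it The remaining hypotheses.} The sum of $|\sigma_{uv}|^{1/2}$ over the entries
with $u$ or $v$ in a given component is $O(1)$, so Condition~\ref{c.lin} holds.
To obtain the precise form of CCQY's Condition~2, take the variables
$|\sigma_{uv}|^{1/4}z_t^{uv}$ with $u$ in component $k$ as the coordinates of the
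$k$-th innovation curve, and put the other factor $|\sigma_{uv}|^{1/4}$ into the
coefficient operators. The traces and Hilbert--Schmidt norms are then $O(1)$, and
each row of coefficients has at most $128$ nonzero blocks at each of the two lags.

The pair $(W_t,Y_t)$ is Gaussian and one-dependent. By the Cauchy--Schwarz
inequality, all its stability and cross-stability measures are at most $3$, which
gives their Conditions~1 and~9(ii). Each $\Sigma_{0,jj}$ is diagonal in $(f_l)$
with positive entries, which gives their Condition~3(ii). No nonzero combination
$\sum_ja_jX_{tj}$ is white noise, since its lag-one autocovariance has the entry
$\sum_ja_j^2\lambda_{jl}^{1/2}>0$ at $(l,l+d)$ for $l>d$. Finally,
\eqref{e.claim} is $O(d^{18}\rho_n+d^{-1/2})=o(1)$.

{\it The failure.} Let $\delta=\Lambda^{-1/2}w/256$ and $b^*=b_0-\delta$. The
$(1,1)$ entries of $b_0$ and $\delta$ cancel, so $\|b^*\|_1=127/256$. Moreover
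$G\delta=\Lambda^{1/2}w/(256n)$. There is no truncation error here, so on $\cE$
we have $\Delta\lesssim\zeta_n$. Then \eqref{e.feas} and \eqref{e.block} give
\[
\|\wh g(b^*)\|_{\max}\le\|\wh g(b_0)\|_{\max}+\|\wh G\delta\|_{\max}
\lesssim\zeta_n+n^{-1}=o(d^{\alpha+2}\rho_n).
\]
Hence $b^*$ is feasible on $\cE$ for all large $n$, and
$\sum_j\|\wh\beta_j\|=\|\wh b\|_1\le127/256$. Since $\sum_j\|\beta_{0j}\|=1$, the
error exceeds $1/2$ on $\cE$, and $\mathbb P(\cE)\to1$. \hfill$\Box$

\end{document}
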